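\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\paragraph{Proof.}}{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\done}{\hfill\rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\begin{center}
{\LARGE A Density Form of the Erd\H{o}s Discrepancy Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Keywords}: discrepancy, anticoncentration, homogeneous progressions, multiplicative functions, stationary processes.

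\bigskip

\begin{center}
\textbf{Abstract}
\end{center}

Tao proved that every sequence of signs has arbitrarily large sums along homogeneous arithmetic progressions. We show that large sums are typical, and that periodicity is the only obstruction. For any sequence with finitely many values, all but a vanishing proportion of the homogeneous progressions in $[1,N]$ either have a large sum or end in a long stretch on which the partial sums are periodic. If the sequence has no zero terms and the common difference is averaged multiplicatively, the second alternative disappears. We also prove that the sums equidistribute in residue classes and modulo one. For multiplicative functions no averaging over the common difference is needed. For example, the partial sums of every completely multiplicative sequence of signs tend to infinity in absolute value on a set of logarithmic density one.

\section{Introduction}

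Let $f$ be the completely multiplicative function with $f(3)=1$ and with $f(p)=\pm1$ when $p\equiv\pm1\pmod 3$. Borwein, Choi and Coons (2010) observed that $f(1)+\dots+f(n)$ is the number of ternary digits of $n$ equal to $1$. If $n$ is uniform on $\{0,\dots,3^k-1\}$, it follows that
\begin{equation}\label{bcc}
\max_{s}\PP\big(f(1)+\dots+f(n)=s\big)=\max_s\binom ks\frac{2^{k-s}}{3^k}=O(k^{-1/2}).
\end{equation}
So these sums, although they grow very slowly and vanish infinitely often, spend a vanishing proportion of the time in any bounded set. This is much more than being unbounded.

For a general sequence $f$, write
\[
S_f(d,n)=f(d)+f(2d)+\dots+f(nd)
\]
for its sum along a homogeneous progression. Erd\H{o}s (1957) asked whether these sums are unbounded for every $f:\N\to\{-1,1\}$. Tao (2016a) proved that they are, using a Fourier reduction from the Polymath5 project and his theorem on two-point correlations of multiplicative functions (Tao, 2016b). The earlier history is described in Gowers (2013). Klurman (2017) classified the multiplicative sequences of signs with bounded partial sums. For multiplicative functions that may vanish, see Klurman, Mangerel, Pohoata and Ter\"av\"ainen (2021) and Aymone (2022).

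Tao's argument bounds a mean square from below. A large mean square can come from a very small set of progressions, so the argument leaves open the question suggested by (\ref{bcc}): when can the sums stay bounded on a positive proportion of the progressions? We know of no published answer, even for completely multiplicative sequences of signs.

We answer this question for all sequences with finitely many values. The set
\[
\HH_N=\{(d,n)\in\N^2: dn\le N\},\qquad |\HH_N|\sim N\log N,
\]
indexes the homogeneous progressions contained in $[1,N]$. We prove that, outside a negligible subset of $\HH_N$, the sum $S_f(d,n)$ can be small only if $m\mapsto S_f(d,m)$ is periodic on a long interval ending at $n$. When $d$ is drawn from a multiplicative F{\o}lner set and $n$ is drawn logarithmically, we obtain, for every $K$,
\begin{equation}\label{goal}
\sup_{f:\N\to\{-1,1\}}\PP\big(|S_f(d,n)|\le K\big)\longrightarrow0 .
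\end{equation}

The proof shows that the characteristic function of the sums decays. It begins with Tao's entropy decrement argument, in the ergodic form developed for multiplicative functions by Frantzikinakis and Host (2018) and Tao and Ter\"av\"ainen (2019). Averaging over $d$ takes the place of multiplicativity. We then couple two copies of the resulting stationary process so that they disagree on a set of small positive density, and prove that the disagreements do not cluster. A window of suitable length therefore often contains exactly one disagreement, and this rules out a coboundary. For step functions over rotations, isolated discontinuities were used in a similar way by Veech (1969) and Merrill (1985). The new steps are Lemmas \ref{couple}, \ref{cluster} and \ref{decay}.

Section 2 contains the statements and some comments on them. Section 3 gives examples, including equidistribution forms of two conjectures of Kalai and Gowers and applications to the Mertens function. The proofs are in Section 4.

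We close this section with notation. The letter $p$ denotes a prime, $e(t)=e^{2\pi it}$, and $\mathbb{S}$ is the unit circle. An integer $n$ is \emph{logarithmically distributed} on $[1,x]$ if its probability is proportional to $1/n$ there. The sets
\[
F_r=\Big\{\prod_{p\le r}p^{a_p}:0\le a_p<r\Big\}
\]
satisfy $|mF_r\cap F_r|/|F_r|\to1$ for each fixed $m$, which is the only property of them that we use. We write $\widehat\Z$ for the profinite integers and $T$ for the shift. Processes are indexed by $\Z$. A sequence is \emph{aperiodic} if it has no period.

\section{Main Results}

We first recall the theorem that we strengthen. It is not used in the proofs.

\begin{theorem}\label{tao}
(Tao, 2016a) For every $f:\N\to\{-1,1\}$ we have $\sup_{d,n}|S_f(d,n)|=\infty$.
\end{theorem}

Our first result gives equal weight to all homogeneous progressions in $[1,N]$. It assumes nothing about $f$ beyond a finite range.

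\begin{theorem}\label{inverse}
Let $\A\subset\C$ be finite, let $K,\varepsilon>0$, and let $L:\N\to\N$ be any function. There is $Q$ with the following property. For all $N\ge Q$, all $f:\N\to\A$ and all $c:\N\to\C$, all but at most $\varepsilon|\HH_N|$ of the pairs $(d,n)\in\HH_N$ satisfy at least one of the following conditions.
\begin{enumerate}
\item[(i)] $|S_f(d,n)-c(d)|>K$.
\item[(ii)] For some $q\le Q$ we have $n>q+L(q)$ and
\[
S_f(d,n-j)=S_f(d,n-j-q)\qquad\text{for all }0\le j\le L(q).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Alternative (ii) is needed even for signs. Suppose that $f(n+2^{k-1})=-f(n)$ for all $n$. If $2^k\nmid d$, the multiples of $d$ modulo $2^k$ form a subgroup containing $2^{k-1}$, so $f$ sums to zero over them. Hence $|S_f(d,n)|\le2^k$ on a proportion at least $1-2^{-k}-o(1)$ of $\HH_N$.
\end{remark}

The obstruction disappears when the common difference is highly divisible.

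\begin{theorem}\label{folner}
Let $d$ be uniform on $F_r$, and let $n$ be independent of $d$ and logarithmically distributed on $[1,x]$. Let $r,x\to\infty$ in any manner.
\begin{enumerate}
\item[(a)] If $\A\subset\C\setminus\{0\}$ is finite and $K>0$, then
\[
\sup_{f:\N\to\A}\ \sup_{c:\N\to\C}\PP\big(|S_f(d,n)-c(d)|\le K\big)\to0 .
\]
\item[(b)] If $\A\subset\mathbb{S}\setminus\{1\}$ is finite, then
\[
\sup_{f:\N\to\A}\E_d\Big|\E_n\prod_{j\le n}f(jd)\Big|\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains (\ref{goal}), and hence Theorem \ref{tao}. The proofs of Theorems \ref{inverse} and \ref{folner} use neither the Polymath5 reduction nor estimates for multiplicative functions in short intervals. They do use the Host--Kra structure theory and multiple ergodic averages along the primes.
\end{remark}

For multiplicative functions we can take $d=1$.

\begin{theorem}\label{mult}
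Let $f:\N\to\C$ be multiplicative, with finite range and with $\sum_{f(p)=0}1/p<\infty$. Suppose that $f$ is not periodic. Let $n$ be logarithmically distributed on $[1,x]$, and let $x\to\infty$.
\begin{enumerate}
\item[(a)] For every $K>0$ we have $\sup_{c\in\C}\PP(|S_f(1,n)-c|\le K)\to0$.
\item[(b)] For every injective map $\psi:f(\N)\to\mathbb{S}$ we have $\E\prod_{j\le n}\psi(f(j))\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
A periodic function has bounded partial sums if its mean is zero, and linearly growing partial sums otherwise. So for multiplicative $f$ with finite range and $\sum_{f(p)=0}1/p<\infty$ there are exactly two possibilities. Either $f$ is periodic with mean zero, or $|S_f(1,n)|\to\infty$ on a set of logarithmic density one.
\end{remark}

\begin{remark}
The proofs give no rates of convergence, and we do not obtain natural density in Theorem \ref{mult}. The finite range is used in an essential way, so we make no claim about the Hilbert space valued sequences that Tao (2016a) also treats.
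\end{remark}

\section{Examples}

\textbf{Example 1.} Let $m\ge2$, let $f$ take values in the invertible residues modulo $m$, and choose $(d,n)$ as in Theorem \ref{folner}. If $m\nmid a$, the sequence $e(af(\cdot)/m)$ omits the value $1$. Part (b) and Fourier inversion give
\[
\PP\big(S_f(d,n)\equiv s \ (\mathrm{mod}\ m)\big)\to\frac1m
\]
for every $s$, uniformly in $f$. Kalai's modular conjecture (see Gowers, 2013, Section 3.2) asserts that, for prime $m$, every residue is the sum along at least one progression in a range depending only on $m$. The limit above is its equidistribution form.

\bigskip

\textbf{Example 2.} Let $f$ take values in a finite set of irrational numbers. Apply Theorem \ref{folner}(b) to $e(af(\cdot))$ for each integer $a\ne0$. By Weyl's criterion, $S_f(d,n)$ becomes uniformly distributed modulo one. Gowers (2013, Section 3.2) conjectured that these sums are dense modulo one.

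\bigskip

\textbf{Example 3.} Let $f:\N\to\{-1,1\}$ be completely multiplicative. If $f$ has period $q$, then $f(n)f(q)=f(nq)=f(q)$, so $f\equiv1$. In every case, therefore, $|S_f(1,n)|\to\infty$ on a set of logarithmic density one. This applies in particular to the Liouville function.

\bigskip

\textbf{Example 4.} Neither the M\"obius function $\mu$ nor $\mu^2$ is periodic, because every progression $1+q\N$ contains an integer that is not squarefree. By Theorem \ref{mult}(a), the Mertens function $M(n)=\sum_{j\le n}\mu(j)$ takes each given value, and in particular the value zero, only on a set of logarithmic density zero.

It is also equidistributed modulo every $m$ in logarithmic density. Indeed, for $0<a<m$ the map $v\mapsto e(av/m)$ is injective on $\{-1,0,1\}$ unless $a/m=1/2$. In that case we use $(-1)^{\mu}=(-1)^{\mu^2}$ and apply part (b) to $\mu^2$.

\bigskip

\textbf{Example 5.} Let $\Omega$ count prime factors with multiplicity, and put $f=e(a\Omega/m)$ with $0<a<m$. Since $f(2q)\ne f(q)$ for every $q$, this function is not periodic. We have $\prod_{j\le n}f(j)=e(a\Omega(n!)/m)$. Hence $\Omega(n!)$ is equidistributed modulo every $m$ in logarithmic density.

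\section{Proofs}

We use two results from ergodic theory. An invertible ergodic system has an increasing sequence of Host--Kra factors $Z_0,Z_1,\dots$, and we write $Z_\infty$ for the factor that they generate.

\begin{enumerate}
\item[(A)] The factor $Z_0$ is trivial, and $Z_1$ is a rotation on a compact abelian group. For $k\ge2$, the factor $Z_k$ is isomorphic to a skew product $(z,u)\mapsto(Tz,u+\sigma_k(z))$ on $Z_{k-1}\times U_k$. Here $U_k$ is a compact \emph{connected} abelian group, possibly trivial, with Haar measure. See Host and Kra (2005, 2018).

\item[(B)] In any invertible probability preserving system, and for bounded $g_1,\dots,g_k$, the limit
\[
\lim_{M\to\infty}\frac1{\pi(M)}\sum_{p\le M}\int\prod_{j=1}^k g_j\circ T^{jp}
\]
exists. If the system is ergodic, the limit does not change when each $g_j$ is replaced by $\E(g_j\mid Z_\infty)$. See Frantzikinakis, Host and Kra (2007), Wooley and Ziegler (2012), and Frantzikinakis and Host (2018, Section 4). This rests on Green and Tao (2010, 2012) and Green, Tao and Ziegler (2012).
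\end{enumerate}

Let $\A$ be finite, and let $\rho$ be the law of a stationary $\A$-valued process $X$. By (B), the average over $p\le M$ of the laws of $(X_{jp})_{j\in\Z}$ converges weakly to a stationary law, which we denote by $\D\rho$. This is the system of arithmetic progressions with prime steps of Frantzikinakis and Host (2018). By the prime number theorem, averaging over $M/2<p\le M$ gives the same limit. The operation $\D$ commutes with maps of the alphabet. By bounded convergence it also commutes with mixtures of stationary laws.

A pair $(X,y)$, with $y\in\widehat\Z$, is \emph{stationary} if $(TX,y+1)$ has the same law. Then $y$ is Haar distributed. For $\Phi:\A^k\to[0,1]$ put
\[
e_p(\Phi)=\E\big[\Phi(X_p,X_{2p},\dots,X_{kp})\ \big|\ y\equiv0\ (\mathrm{mod}\ p)\big]-\E\,\Phi(X_1,\dots,X_k).
\]
We call $X$ \emph{admissible} if it belongs to a stationary pair for which
\begin{equation}\label{adm}
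\sum_p\frac{e_p(\Phi)^2}{p}<\infty\qquad\text{for all }k\text{ and }\Phi .
\end{equation}
Admissibility is preserved by maps of the alphabet.

The first lemma is the entropy decrement argument of Tao (2016b). We include the proof because our hypothesis is different.

\begin{lemma}\label{entropy}
The law $\nu$ of an admissible process satisfies $\D\nu=\nu$.
\end{lemma}

\begin{proof}
Write $X^{(H)}=(X_1,\dots,X_H)$ and $y^{(H)}=(y\bmod p)_{p\le H}$. Let $\mathbf H$ denote Shannon entropy, let $a(H)=\mathbf H(X^{(H)})/H$, and let $I(H)$ be the mutual information of $X^{(H)}$ and $y^{(H)}$. Chebyshev's bound gives $\mathbf H(y^{(H)})\le2H$. The $\sigma$-algebra of $y^{(H)}$ is shift invariant, so
\[
\mathbf H(X^{(\ell H)})\le2H+\ell\,\mathbf H(X^{(H)}\mid y^{(H)}),
\qquad\text{that is,}\qquad
a(\ell H)\le a(H)-\frac{I(H)}H+\frac2\ell .
\]
With $H_i=(i!)^2$, telescoping gives $\sum_iI(H_i)/H_i<\infty$.

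Fix $\Phi:\A^k\to[0,1]$. Let $M_i=\lfloor H_i/(k+1)\rfloor$, and let $\mathcal P_i$ be the set of primes in $(M_i/2,M_i]$. These sets are disjoint for large $i$, so by (\ref{adm})
\[
\sum_i\frac1{H_i}\Big(I(H_i)+\sum_{p\in\mathcal P_i}e_p(\Phi)^2\Big)<\infty .
\]
On the other hand, $|\mathcal P_i|/H_i$ is of order $1/(i\log i)$, which is not summable. Hence, along a subsequence,
\begin{equation}\label{scale}
I(H_i)+\sum_{p\in\mathcal P_i}e_p(\Phi)^2=o(|\mathcal P_i|).
\end{equation}

We work along this subsequence and drop the index $i$. Consider
\[
W=\sum_{p\in\mathcal P}\frac1M\sum_{m=1}^M\Phi(X_{m+p},\dots,X_{m+kp})\,\big(p\one_{p\mid y+m}-1\big),
\]
which is a function of $X^{(H)}$ and $y^{(H)}$. Let $\E_0$ denote expectation under the product of their marginal laws. Under that product and given $X^{(H)}$, the terms indexed by $p$ are independent, have mean zero, and lie in $[-1,2]$. Hoeffding's lemma gives $\log\E_0e^{tW}\le9t^2|\mathcal P|/8$. The variational formula for relative entropy then gives
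\[
t\,\E W\le I(H)+\tfrac98t^2|\mathcal P|\qquad\text{for all real }t.
\]
Thus $|\E W|\le3\sqrt{I(H)|\mathcal P|}=o(|\mathcal P|)$. By stationarity,
\[
\E W=\sum_{p\in\mathcal P}\Big(e_p(\Phi)+\E\,\Phi(X_1,\dots,X_k)-\E\,\Phi(X_p,\dots,X_{kp})\Big).
\]
The terms $e_p(\Phi)$ contribute $o(|\mathcal P|)$ by (\ref{scale}) and the Cauchy--Schwarz inequality. Dividing by $|\mathcal P|$ shows that $\Phi$ has the same integral under $\nu$ and $\D\nu$.
\end{proof}

An ergodic law is either carried by one periodic orbit or carried by aperiodic sequences. We call the law periodic or aperiodic accordingly.

\begin{lemma}\label{couple}
Let $\rho$ be an ergodic aperiodic law on $\A^\Z$, and let $\delta>0$. There is a stationary ergodic process $(Y_j,Y_j')_{j\in\Z}$ such that
\[
0<\PP(Y_0\ne Y_0')<\delta,
\]
and such that $\D$ maps the laws of both $Y$ and $Y'$ to $\D\rho$.
\end{lemma}

\begin{proof}
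Let $Z_k$ be the Host--Kra factors of $(\A^\Z,\rho,T)$.

\emph{Case 1: $X_0$ is not $Z_\infty$-measurable.} Put $q_a(z)=\rho(X_0=a\mid z)$ for $z\in Z_\infty$. Choose a measurable map $G:Z_\infty\times[0,1]\to\A$ such that $\{G(z,\cdot)=a\}$ has Lebesgue measure $q_a(z)$. Let $(V_j,V_j')$ be i.i.d.\ pairs of uniform variables, independent of $z$, where $V_j'$ is an independent copy of $V_j$ with probability $\tau$ and equals $V_j$ otherwise. Set
\[
Y_j=G(T^jz,V_j),\qquad Y_j'=G(T^jz,V_j').
\]
The pair is a factor of the product of an ergodic system and a Bernoulli shift, so it is ergodic. For either process, the probability of seeing $a_1,\dots,a_k$ at the sites $p,\dots,kp$ is $\int\prod_jq_{a_j}\circ T^{jp}$. By (B), both laws are mapped to $\D\rho$. Finally,
\[
\PP(Y_0\ne Y_0')=\tau\,\E\Big(1-\sum_aq_a^2\Big)\in(0,\tau],
\]
and we take $\tau<\delta$.

\emph{Case 2: $X_0$ is $Z_\infty$-measurable.} The whole system then equals $Z_\infty$. Suppose, for a contradiction, that no ergodic self-joining of $\rho$ has $\PP(Y_0\ne Y_0')\in(0,\delta)$.

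Let $\lambda_k$ be the relatively independent self-joining over $Z_k$. By martingale convergence, $\eta_k=\lambda_k(Y_0\ne Y_0')\to0$. Almost every ergodic component of $\lambda_k$ is a self-joining of $\rho$, so its disagreement probability is either zero or at least $\delta$. Hence
\[
\lambda_k(Y=Y')\ge1-\eta_k/\delta>1/2
\]
for large $k$. Let $\rho_z$, $z\in Z_k$, be the conditional measures. The function $x\mapsto\rho_{z(x)}(\{x\})$ is $T$-invariant, so it is almost surely equal to its mean, which is $\lambda_k(Y=Y')$. Thus, for almost every $z$, $\rho_z$-almost every point is an atom of mass greater than $1/2$. So $\rho_z$ is a point mass, and the system equals $Z_k$.

Take the least such $k$. Aperiodicity gives $k\ge1$. If $k=1$, let $U$ be the group of the rotation, which is infinite by aperiodicity. If $k\ge2$, let $U=U_k$, which is nontrivial and connected. In both cases $U$ is compact and not discrete, and its translations $R_u$ preserve the measure and commute with $T$.

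Regard $X_0$ as a function $g$ on $Z_k$, and set $Y_j=g(T^jz)$ and $Y_j'=g(T^jR_uz)$. This is an ergodic self-joining of $\rho$. Its disagreement probability tends to zero as $u\to0$, by continuity of translations in measure. It is positive for $u\ne0$, because the functions $g\circ T^j$ generate the $\sigma$-algebra and $R_u$ acts nontrivially. A small $u\ne0$ gives the contradiction.
\end{proof}

The disagreements in Lemma \ref{couple} might occur in tight clusters whose effects cancel. The next lemma shows that $\D$ breaks up such clusters. It is important that the constant is absolute.

\begin{lemma}\label{cluster}
Let $\rho$ be an ergodic law on $\{0,1\}^\Z$ with mean $\eta>0$, and let $\xi$ have law $\D\rho$. Then $n^{-1}\sum_{j=1}^n\xi_j\to\eta$ in $L^2$, and
\begin{equation}\label{pairs}
\sum_{j=1}^n\E\,\xi_0\xi_j\le6\eta\sqrt{n\eta}\qquad\text{whenever }n\eta\le1/9 .
\end{equation}
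\end{lemma}

\begin{proof}
Let $\sigma$ be the spectral measure of the zeroth coordinate under $\rho$. Its total mass is $\eta$, and $\sigma(\{0\})=\eta^2$ by ergodicity. For $r\ge2$, let $m_r$ be the mass of the fractions with exact denominator $r$, and let $c_r(j)=\sum_{b\in(\Z/r\Z)^\times}e(jb/r)$ be the Ramanujan sum.

Fix $j\ge1$. If $\alpha$ is irrational, the average of $e(jp\alpha)$ over primes tends to zero, by Vinogradov's theorem. If $\alpha$ has exact denominator $r$, it tends to $c_r(j)/\varphi(r)$, by the prime number theorem in progressions. Therefore
\begin{equation}\label{corr}
R(j):=\E\,\xi_0\xi_j=\eta^2+\sum_{r\ge2}m_r\frac{c_r(j)}{\varphi(r)},\qquad\sum_{r\ge2}m_r\le\eta .
\end{equation}
Each $c_r$ with $r\ge2$ is periodic with mean zero. So the Ces\`aro means of $R$ tend to $\eta^2$, and the first assertion follows.

For $\operatorname{Re}s>1$, the formula $c_r(j)=\sum_{\ell\mid(r,j)}\ell\,\mu(r/\ell)$ gives
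\[
\sum_{j\ge1}c_r(j)j^{-s}=\zeta(s)\sum_{\ell\mid r}\mu(r/\ell)\ell^{1-s}.
\]
For $r\ge2$ the series converges when $\operatorname{Re}s>0$, and the identity extends there by analytic continuation. Since $\zeta(1/2)<0$,
\begin{equation}\label{negative}
\sum_{j\ge1}\frac{c_r(j)}{\sqrt j}=\zeta(1/2)\sqrt r\prod_{p\mid r}(1-p^{-1/2})<0 .
\end{equation}

Let $v(t)=t^{-1/2}$ for $t\ge1/\eta$, and continue $v$ to $[0,1/\eta]$ by its tangent line $v(t)=\sqrt\eta\,(3-\eta t)/2$. Then $v$ is convex and decreases to zero. Two summations by parts and the positivity of the Fej\'er kernel give
\[
\frac{v(0)}2+\sum_{j\ge1}v(j)\cos(2\pi j\alpha)\ge0\qquad(\alpha\notin\Z).
\]
Average this over the fractions with exact denominator $r$ and combine it with (\ref{negative}). For $w(j)=j^{-1/2}-v(j)$ we obtain
\[
\sum_{j\ge1}w(j)\frac{c_r(j)}{\varphi(r)}\le\frac{v(0)}2=\frac34\sqrt\eta\qquad(r\ge2).
\]
The weight $w$ is nonnegative and vanishes for $j\ge1/\eta$, and $\sum_jw(j)\le2\eta^{-1/2}$. So (\ref{corr}) gives
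\[
\sum_{j\ge1}w(j)R(j)\le2\eta^{3/2}+\tfrac34\eta^{3/2}\le3\eta^{3/2}.
\]
If $j\le n\le1/(9\eta)$, then $w(j)\ge n^{-1/2}-\frac32\sqrt\eta\ge\frac12n^{-1/2}$. Since $R\ge0$, this proves (\ref{pairs}).
\end{proof}

For a sequence $X$ with values in $\mathbb S$, put
\[
\Pi_n(X)=X_1X_2\cdots X_n,\qquad A_H(X)=\frac1H\sum_{n=1}^H\Pi_n(X).
\]

\begin{lemma}\label{decay}
If $X$ is admissible and takes values in a finite set $\A\subset\mathbb S$, then
\[
\E\big[\one_{\{X\text{ aperiodic}\}}|A_H(X)|^2\big]\to0\qquad\text{as }H\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\nu=\int\rho\,d\varpi(\rho)$ be the ergodic decomposition of the law of $X$. By Lemma \ref{entropy}, $\nu=\int\D\rho\,d\varpi(\rho)$. If $\rho$ has period $q$, then $\D\rho$ is carried by sequences of period $q$. By bounded convergence, it is enough to show that $A_H\to0$ in $L^2(\D\rho)$ for each ergodic aperiodic $\rho$.

The map $g\mapsto X_1\cdot(g\circ T)$ is unitary on $L^2(\D\rho)$, and its $n$th power sends $1$ to $\Pi_n$. By the mean ergodic theorem, $A_H$ converges in $L^2(\D\rho)$ to a function $h$ with
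\begin{equation}\label{cob}
h=\Pi_n\cdot(h\circ T^n)\qquad(n\ge1).
\end{equation}
In particular $|h|$ is invariant. Suppose that $h\ne0$. Choose $\beta\in(0,1]$ such that the invariant event $E=\{|h|\ge\beta\}$ has probability at least $\beta$. Put $\gamma=(\beta/24)^2$, and let $\kappa$ be the least distance between distinct points of $\A$.

Take a pair from Lemma \ref{couple} with disagreement probability $\eta\in(0,\gamma)$, and apply $\D$ to its joint law. This gives a stationary pair $(X,X')$ in which each process has law $\D\rho$. Lemma \ref{cluster} applies to $\xi_j=\one_{\{X_j\ne X_j'\}}$. Unprimed quantities will refer to $X$, and primed ones to $X'$.

Let $n=\lfloor\gamma/\eta\rfloor$, so that $\gamma/2\le n\eta\le\gamma$, and let $J=\xi_1+\dots+\xi_n$. Since $E$ is invariant, the first assertion of Lemma \ref{cluster} gives $\E[\one_E\xi_j]=\eta\,\PP(E)$ for all $j$. The second gives
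\[
\E\,J(J-1)\le2n\cdot6\eta\sqrt{n\eta}\le n\eta\beta/2 .
\]
As $\one_{\{J=1\}}\ge J-J(J-1)$, we obtain
\begin{equation}\label{one}
\PP(E\cap\{J=1\})\ge n\eta\beta-n\eta\beta/2\ge\gamma\beta/4 .
\end{equation}

When $J=1$ we have $|\Pi_n-\Pi_n'|\ge\kappa$. On the other hand, (\ref{cob}) for $X$ and $X'$ gives
\[
(\Pi_n-\Pi_n')\cdot(h\circ T^n)=(h-h')-\Pi_n'\cdot\big((h-h')\circ T^n\big).
\]
Take $L^2$ norms and use (\ref{one}). Since $A_H=A_H'$ outside an event of probability at most $H\eta$, we get, for every $H$,
\[
\kappa\beta\sqrt{\gamma\beta/4}\le2\|h-h'\|_2\le4\|h-A_H\|_{L^2(\D\rho)}+4\sqrt{H\eta}.
\]
The left side is positive and depends on neither $H$ nor $\eta$. Choosing $H$ large and then $\eta$ small gives a contradiction.
\end{proof}

Call a complex sequence \emph{balanced} if it is periodic and its sum over a period is zero.

\begin{lemma}\label{marks}
Let $X$ be admissible with values in a finite set $\A\subset\C$, and let $b$ be a $\{0,1\}$-valued process jointly stationary with $X$. Suppose that, almost surely and for all $n\ge1$,
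\begin{equation}\label{bounded}
b_0=b_n=1\quad\Longrightarrow\quad|X_1+\dots+X_n|\le2K .
\end{equation}
Then $X$ is almost surely balanced on the event $\{b_0=1\}$.
\end{lemma}

\begin{proof}
Let $E$ be the invariant event that $X$ is not balanced. For $\theta\in\C$ put $\psi_\theta(s)=\exp(i\operatorname{Re}\bar\theta s)$. For almost every $\theta$, this character is injective on the countable additive group generated by $\A$. For such $\theta$ we claim that
\[
\E\big[\one_E|A_H(\psi_\theta(X))|\big]\to0 .
\]
On the aperiodic sequences this follows from Lemma \ref{decay}. If $X$ has period $q$ and sum $s\ne0$ over a period, then $\Pi_{n+q}(\psi_\theta(X))=\psi_\theta(s)\Pi_n(\psi_\theta(X))$ with $\psi_\theta(s)\ne1$. So $A_H(\psi_\theta(X))\to0$ pointwise on such sequences, and the claim follows.

Integrating over a standard Gaussian $\theta\in\mathbb R^2$ gives
\[
\frac1H\sum_{n=1}^H\E\big[\one_E\exp(-|X_1+\dots+X_n|^2/2)\big]\to0 .
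\]
Let $g=\one_Eb_0$. By (\ref{bounded}), the $n$th expectation is at least $e^{-2K^2}\E[g\cdot(g\circ T^n)]$. By the mean ergodic theorem, the Ces\`aro means of $\E[g\cdot(g\circ T^n)]$ converge to a limit that is at least $(\E g)^2$. Hence $\E g=0$.
\end{proof}

All three theorems use the same passage to a limit. For each $i$, suppose we are given a random pair $(d,n)$, functions $f_i:\N\to\A$ and $c_i:\N\to\C$, and a set $B_i$ of pairs on which $|S_{f_i}(d,n)-c_i(d)|\le K$. Put
\begin{equation}\label{limit}
X_j=f_i(d(n+j)),\qquad b_j=\one_{B_i}(d,n+j),\qquad y=n\in\widehat\Z,
\end{equation}
with arbitrary values when $n+j\le0$. In each application $n\to\infty$ in probability, and the total variation distance between the laws of $(d,n)$ and $(d,n+1)$ tends to zero. By compactness, along a subsequence $(X,b,y)$ converges in law to a stationary limit, which satisfies (\ref{bounded}). Limits in $i$ below are taken along this subsequence.

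\paragraph{Proof of Theorem \ref{inverse}}
Suppose the statement fails for every $Q=i$. We obtain $N_i\ge i$, $f_i$ and $c_i$ such that the set $B_i\subset\HH_{N_i}$ of pairs satisfying neither (i) nor (ii) has more than $\varepsilon|\HH_{N_i}|$ elements. Choose $(d,n)$ uniformly from $\HH_{N_i}$, and write $\E_i$ for the expectation. Each value of $n$ has probability at most $N_i/|\HH_{N_i}|\to0$, and replacing $n$ by $n+1$ changes the law by at most this amount. So we may form the limit (\ref{limit}).

We check that $X$ is admissible. The map $(d,n)\mapsto(pd,n/p)$ is a bijection from the pairs in $\HH_{N_i}$ with $p\mid n$ to those with $p\mid d$. Also $d(n+jp)=pd(n/p+j)$. Hence
\[
\E_i\big[\Phi(X_p,\dots,X_{kp})\one_{p\mid n}\big]=\E_i\big[\Phi(X_1,\dots,X_k)\one_{p\mid d}\big],
\]
and so
\[
e_p(\Phi)=\lim_i\E_i\big[\Phi(X_1,\dots,X_k)\,(p\one_{p\mid d}-1)\big].
\]
For fixed $m$, the probability that $m\mid d$ is $|\HH_{\lfloor N_i/m\rfloor}|/|\HH_{N_i}|\to1/m$. The functions $p\one_{p\mid d}-1$ are therefore asymptotically orthogonal, with squared norms tending to $p-1$. As in the dual Tur\'an--Kubilius inequality, Bessel's inequality for finite sets of primes gives $\sum_pe_p(\Phi)^2/(p-1)\le1$. This proves (\ref{adm}).

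Let $C_q$ be the cylinder event that $X_{-j-q+1}+\dots+X_{-j}=0$ for all $0\le j\le L(q)$. Since (ii) fails on $B_i$, the limit satisfies $\PP(\{b_0=1\}\cap C_q)=0$ for every $q$. Every balanced sequence belongs to some $C_q$. Lemma \ref{marks} now gives $\PP(b_0=1)=0$, whereas $\PP(b_0=1)\ge\varepsilon$ by construction. \done

\paragraph{Proof of Theorem \ref{folner}}
Take any $r_i,x_i\to\infty$ and any $f_i,c_i$. It suffices to prove convergence along a subsequence. Let $B_i$ consist of all pairs with $|S_{f_i}(d,n)-c_i(d)|\le K$, and form the limit (\ref{limit}).

Fix $m\ge1$. Conditionally on $m\mid n$, the law of $(md,n/m)$ is within $o(1)$, in total variation, of the unconditional law of $(d,n)$. So in the limit, the law of $(X_{mj})_{j\in\Z}$ given $m\mid y$ is the law of $X$. In particular $e_p(\Phi)=0$, and $X$ is admissible. Moreover,
\[
\PP(X\text{ is constant})\ge\PP\big(X\text{ has period }m\ \big|\ y\equiv0\ (\mathrm{mod}\ m)\big)=\PP(X\text{ has period }m).
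\]
The equality holds because, by stationarity, an invariant event is independent of $y\bmod m$. Taking $m=k!$ and letting $k\to\infty$, we see that $X$ is almost surely either constant or aperiodic.

If $0\notin\A$, no constant sequence is balanced. Lemma \ref{marks} gives $\PP(b_0=1)=0$, which is (a).

For (b), put $P(d,n)=\prod_{j\le n}f_i(jd)$. For fixed $H$, and uniformly in $d$,
\[
\E_nP(d,n)=\E_n\frac1H\sum_{\ell=1}^HP(d,n+\ell)+o(1)=\E_n\big[P(d,n)A_H(X)\big]+o(1).
\]
Consequently, with the limiting process on the right,
\begin{equation}\label{transfer}
\limsup_i\E_d\big|\E_nP(d,n)\big|\le\E|A_H(X)| .
\end{equation}
Let $H\to\infty$. The contribution of the aperiodic sequences tends to zero by Lemma \ref{decay}. That of the constant sequences tends to zero because $1\notin\A$. \done

\paragraph{Proof of Theorem \ref{mult}}
Here we need one further result.

\begin{enumerate}
\item[(C)] (Tao, 2016b, Corollary 1.5) Let $g$ be multiplicative with $|g|\le1$. Suppose that, for every Dirichlet character $\chi$ and every $A\ge1$,
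\begin{equation}\label{nonpret}
\inf_{|t|\le Ax}\sum_{p\le x}\frac{1-\operatorname{Re}g(p)\overline{\chi(p)}p^{-it}}p\to\infty .
\end{equation}
Then $\sum_{n\le x}g(n)\overline{g(n+\ell)}/n=o(\log x)$ for every $\ell\ge1$.
\end{enumerate}

Take any $x_i\to\infty$ and $c_i\in\C$. Form the limit (\ref{limit}) with $d=1$, $f_i=f$ and $B_i=\{(1,n):|S_f(1,n)-c_i|\le K\}$.

\emph{Step 1: admissibility after a random rotation.} If $f$ takes a value at infinitely many primes, then all powers of that value lie in $f(\N)$. The value is therefore zero or a root of unity. So there is $m$ such that, for all large $p$, either $f(p)=0$ or $f(p)^m=1$. Let $\omega$ be a uniform $m$th root of unity, independent of $(X,b,y)$.

Given $p\mid n$, the integer $n/p$ is asymptotically distributed like $n$. Also $f(p(n+j))=f(p)f(n+j)$ unless $p\mid n+j$. If $f(p)^m=1$, then $\omega f(p)$ has the law of $\omega$, so $e_p(\Phi)=O(k/p)$ for the process $\omega X$. The other primes have a finite reciprocal sum. Hence $\omega X$ is admissible.

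We next show, in two cases, that $X$ is almost surely aperiodic. In both we use that $f\ne0$ on a set of positive density, namely the squarefree integers with no prime factor $p$ such that $f(p)=0$.

\emph{Step 2: the case where $\sum_{f(p)\ne\chi(p)}1/p<\infty$ for some Dirichlet character $\chi$.} For a large integer $z$, write $n=n_1n_2$, where $n_1$ is the part of $n$ composed of primes $p\le z$. Put $f_z(n)=0$ if $p^z\mid n$ for some $p\le z$, and $f_z(n)=f(n_1)\chi(n_2)$ otherwise. The function $f_z$ is periodic, and the set where $f\ne f_z$ has upper density at most
\[
\sum_{p\le z}p^{-z}+\sum_{p>z}p^{-2}+\sum_{p>z,\ f(p)\ne\chi(p)}p^{-1}.
\]
This tends to zero as $z\to\infty$. So there is a function $G$ on $\widehat\Z$ such that the Haar measure of $\{f_z\ne G\}$ tends to zero, and $X_j=G(y+j)$ almost surely. In particular $X$ is ergodic.

Suppose that $X$ has period $q$ with positive probability. Then $G(y+q)=G(y)$ almost everywhere, so $G$ agrees almost everywhere with a function $G_0$ of $y\bmod q$. It follows that $f=G_0$ outside a set of density zero. Given $n$, choose $\ell\equiv1\pmod{qn}$ such that neither $\ell$ nor $n\ell$ is in that set. Then
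\[
f(n)G_0(1)=f(n)f(\ell)=f(n\ell)=G_0(n).
\]
Since $G_0$ is not identically zero, $G_0(1)\ne0$. Thus $f$ is periodic, contrary to hypothesis.

\emph{Step 3: the remaining case.} Let $g=f/|f|$ where $f\ne0$, and $g=0$ elsewhere. Then $g$ is multiplicative and $g(p)=f(p)$ for large $p$. We verify (\ref{nonpret}) by a standard argument.

Suppose that the sum in (\ref{nonpret}) stays bounded for some $\chi$, some sequence $x\to\infty$ and some $t=t(x)$ with $|t|\le Ax$. Let $k$ be a common multiple of $m$ and the order of $\chi$. Outside a set of primes with finite reciprocal sum we have $(g(p)\overline{\chi(p)})^k=1$. Since $1-\operatorname{Re}u^k\le k^2(1-\operatorname{Re}u)$ for $u\in\mathbb S$, the sum
\[
\sum_{p\le x}\frac{1-\cos(kt\log p)}p=\log\log x-\log\Big|\zeta\Big(1+\frac1{\log x}+ikt\Big)\Big|+O(1)
\]
is bounded. For $\sigma\in(1,2]$ we have $|\zeta(\sigma+iu)|=O(\log^{2/3}(|u|+2))$ when $|u|\ge1$, by the Vinogradov--Korobov bound, and $|\zeta(\sigma+iu)|=O(1/|u|)$ when $0<|u|\le1$. Hence $t=O(1/\log x)$, and so $\sum_{p\le x}|p^{it}-1|/p=O(1)$. It follows that $\sum_p(1-\operatorname{Re}g(p)\overline{\chi(p)})/p<\infty$. As $g$ and $\chi$ have finite ranges, this is the case of Step 2, which we have excluded.

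By (C), the variables $W_j=X_j/|X_j|$, with $W_j=0$ when $X_j=0$, are pairwise orthogonal. So $H^{-1}\sum_{j=1}^HW_{jq}\to0$ in $L^2$. On the event that $X$ has period $q$, this average equals $W_0$. By stationarity, $X$ vanishes identically on that event, almost surely. But the first paragraph of Step 2 applies to $|g|$, and shows that $(|W_j|)$ is ergodic. Its mean is positive, so $\PP(X\equiv0)=0$. Hence $X$ is almost surely aperiodic.

\emph{Step 4: conclusion.} The process $\omega X$ is admissible, almost surely aperiodic, and satisfies (\ref{bounded}). Lemma \ref{marks} gives $\PP(b_0=1)=0$, which proves (a).

For (b), extend $\psi$ to an injective map from the finite alphabet of $\omega X$ into $\mathbb S$. Lemma \ref{decay} gives $\E|A_H(\psi(\omega X))|\to0$. Restricting to the event $\omega=1$ gives $\E|A_H(\psi(X))|\to0$. The result follows from (\ref{transfer}) with $d=1$ and with $\psi\circ f$ in place of $f_i$. \done

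\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aymone, M. (2022). The Erd\H{o}s discrepancy problem over the squarefree and cubefree integers. \emph{Mathematika} 68.

Borwein, P., Choi, S. K. K. and Coons, M. (2010). Completely multiplicative functions taking values in $\{-1,1\}$. \emph{Trans. Amer. Math. Soc.} 362.

Erd\H{o}s, P. (1957). Some unsolved problems. \emph{Michigan Math. J.} 4.

Frantzikinakis, N. and Host, B. (2018). The logarithmic Sarnak conjecture for ergodic weights. \emph{Ann. of Math.} 187. arXiv:1708.00677.

Frantzikinakis, N., Host, B. and Kra, B. (2007). Multiple recurrence and convergence for sequences related to the prime numbers. \emph{J. Reine Angew. Math.} 611.

Gowers, W. T. (2013). Erd\H{o}s and arithmetic progressions. In \emph{Erd\H{o}s Centennial}, Springer. arXiv:1509.03421.

Green, B. and Tao, T. (2010). Linear equations in primes. \emph{Ann. of Math.} 171.

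Green, B. and Tao, T. (2012). The M\"obius function is strongly orthogonal to nilsequences. \emph{Ann. of Math.} 175.

Green, B., Tao, T. and Ziegler, T. (2012). An inverse theorem for the Gowers $U^{s+1}[N]$-norm. \emph{Ann. of Math.} 176.

Host, B. and Kra, B. (2005). Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math.} 161.

Host, B. and Kra, B. (2018). \emph{Nilpotent Structures in Ergodic Theory}. American Mathematical Society.

Klurman, O. (2017). Correlations of multiplicative functions and applications. \emph{Compos. Math.} 153.

Klurman, O., Mangerel, A. P., Pohoata, C. and Ter\"av\"ainen, J. (2021). Multiplicative functions that are close to their mean. \emph{Trans. Amer. Math. Soc.} 374.

Merrill, K. D. (1985). Cohomology of step functions under irrational rotations. \emph{Israel J. Math.} 52.

Tao, T. (2016a). The Erd\H{o}s discrepancy problem. \emph{Discrete Analysis} 2016:1. arXiv:1509.05363.

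Tao, T. (2016b). The logarithmically averaged Chowla and Elliott conjectures for two-point correlations. \emph{Forum Math. Pi} 4. arXiv:1509.05422.

Tao, T. and Ter\"av\"ainen, J. (2019). The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures. \emph{Duke Math. J.} 168.

Veech, W. A. (1969). Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2. \emph{Trans. Amer. Math. Soc.} 140.

Wooley, T. D. and Ziegler, T. D. (2012). Multiple recurrence and convergence along the primes. \emph{Amer. J. Math.} 134. arXiv:1001.4081.

\endgroup
\end{document}
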